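# Critical dissipation and low-frequency instability of parametrically driven, damped nonlinear Dirac solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of the *positive* stationary soliton of the parametrically driven, damped nonlinear Dirac equation is studied analytically. For every frequency, and for every driving below the instability threshold of the background, it is proven that a finite critical dissipation exists. Above this value, the soliton is nonlinearly and exponentially stable up to a translation; below it, the soliton is nonlinearly unstable. An explicit upper bound on the critical dissipation is derived. It is also proven that low-frequency solitons are not stable in the whole parameter space, contrary to a conclusion drawn from numerical computations. For every frequency $e^{-\pi}\le\Omega\le1/2$, and for all lower frequencies outside a discrete set, arbitrarily many unstable modes appear at weak dissipation near the border of the existence domain.

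> **A parametric force can compensate for the losses of a Dirac soliton. Simulations suggest that the resulting state is stable when the dissipation is strong, and that any dissipation suffices when the frequency is low. These statements are difficult to confirm numerically, because discretized Dirac operators have many spurious eigenvalues. In this paper, both are examined without discretization. The first holds, even for the full nonlinear equation. The second does not: the two humps of a low-frequency soliton form a cavity in which short waves are trapped and amplified.**

## I. Introduction

The Gross–Neveu soliton [1] persists under damping if a parametric force supplies the lost energy. Quintero and Sánchez-Rey [2] found two exact solutions $\Psi_\pm$ of the nonlinear Dirac equation (NLDE)

$$i\gamma^\mu\partial_\mu\Psi-\Psi+(\bar\Psi\Psi)\Psi=re^{-2i\Omega t}\Psi^\star-i\rho\gamma^0\Psi, \tag{1}$$

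where $\gamma^0=\sigma_3$, $\gamma^1=i\sigma_2$, and $r>\rho>0$. The *positive* solution is $\Psi_+=e^{-i(\Omega t+\Theta/2)}(\psi,i\chi)^T$, with $\Theta=\arcsin(\rho/r)$ and

$$\psi=\frac{\sqrt{2(1+\omega)}\,\beta\cosh\beta x}{1+\omega\cosh2\beta x},\qquad \chi=\frac{\sqrt{2(1-\omega)}\,\beta\sinh\beta x}{1+\omega\cosh2\beta x}. \tag{2}$$

Here $h=\sqrt{r^2-\rho^2}$, $\omega=\Omega-h$, and $\beta=\sqrt{1-\omega^2}$. This solution requires $h<\Omega$, and its background is unstable if $h>1-\Omega$. We therefore assume throughout that

$$0<h<\min(\Omega,1-\Omega). \tag{3}$$

Sánchez-Rey, Mellado-Alcedo, and Quintero [3] solved the linearized problem numerically for $\Omega=0.9$, $0.5$, and $0.2$. They concluded that $\Psi_-$ is unstable, that enough dissipation makes $\Psi_+$ linearly stable, and that at low frequencies $\Psi_+$ is stable for all parameters. Carreño-Navas [4] subsequently proved the spectral instability of $\Psi_-$. To our knowledge, the stability of $\Psi_+$ has not been proven for any parameter values.

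More is known about the parametrically driven nonlinear Schrödinger equation. Its stability diagram was obtained in Ref. [5], nonlinear stability was studied in Ref. [6], and explicit regions of spectral stability were derived in Ref. [7]. The index counts used in Ref. [7] require finitely many negative directions of the energy, a property that Dirac operators lack. For the undriven NLDE, exact eigenvalues [8], bounds on unstable eigenvalues [9], and the point spectrum at small amplitude [10] are available.

The aim of this work is to prove the following two statements.

**(i) Critical dissipation.** *For every pair $(\Omega,h)$ satisfying (3), there is a number $\rho_c\ge0$ such that*

$$\rho_c\le y\sqrt{1+\frac{y^2}{\Omega}}<\frac{12(1-\Omega)}{\sqrt\Omega},\qquad y=\begin{cases}2(1-\omega),&\omega\ge1/2,\\ \min\{2,1/(2\omega)\},&\omega<1/2,\end{cases} \tag{4}$$

*and the following holds. If $\rho>\rho_c$, there exist $C,\delta>0$ such that every solution with sufficiently small $\varepsilon=\|\Psi(0)-\Psi_+(0)\|_{H^1}$ exists for all $t\ge0$ and satisfies*

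$$\|\Psi(\cdot,t)-\Psi_+(\cdot-x_0,t)\|_{H^1}\le C\varepsilon e^{-\delta t} \tag{5}$$

*for some $|x_0|\le C\varepsilon$. If $0<\rho<\rho_c$, then $\Psi_+$ is orbitally unstable in $H^1$.*

**(ii) Low-frequency instability.** *Let $\Omega\in(0,1/2]$ lie outside an exceptional set, which is contained in $(0,e^{-\pi})$ and can accumulate only at $0$. For every $N$, there is an $\varepsilon>0$ such that the linearization around $\Psi_+$ has at least $N$ conjugate pairs of unstable eigenvalues whenever $0<\omega<\varepsilon$ and $0<\rho<\varepsilon$. In particular, $\liminf_{h\to\Omega}\rho_c>0$.*

Since $e^{-\pi}\simeq0.043$, statement (ii) includes $\Omega=0.2$, for which stability in the whole existence domain was reported in Ref. [3].

In Section II, the eigenvalue problem is reduced to a scalar equation and to a second-order system. These are used in Section III to prove (i) and (ii). Section IV contains the conclusions, and three auxiliary proofs are given in the appendices.

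## II. Linear stability analysis

Let $\phi=(\psi,\chi)^T$, and define

$$S=\psi^2-\chi^2=\frac{2\beta^2}{1+\omega\cosh2\beta x},\qquad R=\psi^2+\chi^2,\qquad U=\frac{S^2}{R}=\frac{2\beta^2}{\omega+\cosh2\beta x}.$$

From Eq. (2), with $\cosh2c=1/\omega$ and $c>0$,

$$\phi_\pm\equiv\frac{\psi\pm\chi}{\sqrt2}=\frac{\beta}{\sqrt{2\omega}}\operatorname{sech}(\beta x\mp c). \tag{6}$$

Direct calculation gives $|R'|\le2R$, $|U'|\le2U$, and

$$\omega R=S-\frac{S^2}{2},\qquad(\ln S)''=-2\omega R,\qquad W_0\equiv\frac{(\sqrt U)''}{\sqrt U}=\beta^2-2\omega U-\frac34U^2. \tag{7}$$

For $x\ge0$, both $S$ and $U$ decrease from $2(1-\omega)$ to $0$. Hence the constant in Eq. (4) is $y=\min(2,\max R)$.

We write $\Psi=e^{-i(\Omega t+\Theta/2)}\operatorname{diag}(1,i)(\phi+p+iq)$, with real vectors $p$ and $q$. Equation (1) becomes autonomous, and its linearization is

$$\partial_t\begin{bmatrix}p\\q\end{bmatrix}=\mathcal L\begin{bmatrix}p\\q\end{bmatrix},\qquad\mathcal L=\begin{bmatrix}0&A\\-B&-2\rho\end{bmatrix},\qquad A=H-\kappa,\quad B=H-\omega-2VV^\dagger. \tag{8}$$

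Here $H=i\sigma_2\partial_x+(1-S)\sigma_3$, $\kappa=\Omega+h\in(\omega,1)$, and $Vs=s\,\sigma_3\phi$ for a scalar function $s$. The differential operators act in $L^2$, with domain $H^1$.

In the basis used in Eq. (6), $H^2$ is diagonal, and its entries are the familiar reflectionless operators [11]

$$-\partial_x^2+1-2\beta^2\operatorname{sech}^2(\beta x\mp c). \tag{9}$$

Since $\sigma_1$ anticommutes with $H$, the spectrum of $H$ consists of the continuum $|E|\ge1$ and the simple eigenvalues $\omega$ and $-\omega$. Their eigenfunctions are $\phi$ and $\sigma_1\phi$ (see also Refs. [4,8]). In particular, $A$ is invertible.

As in Refs. [3,5], the dissipation can be absorbed into the spectral parameter. A number $\lambda$ is an eigenvalue of $\mathcal L$ if and only if

$$Bp=ZA^{-1}p,\qquad Z=-\lambda(\lambda+2\rho), \tag{10}$$

has a solution $p\ne0$. We set $Z=z^2$, and denote real and imaginary parts by the subscripts $r$ and $i$. For $Z_r>0$, both roots $\lambda$ have negative real part if $Z_i^2<4\rho^2Z_r$. One root has positive real part if $Z_i^2>4\rho^2Z_r$.

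The continuous spectrum corresponds to

$$Z=P(E)\equiv(E-\omega)(E-\kappa)\ge(1-\omega)(1-\kappa)>0,\qquad|E|\ge1.$$

It therefore lies in a half-plane $\lambda_r\le-\delta_0<0$. To its right there are only isolated eigenvalues of finite multiplicity, because the potentials are relatively compact.

Our first reformulation is of Birman–Schwinger type. For $s\in L^2$, let $\mu$ be the spectral measure of $Vs$ with respect to $H$. Since $V^\dagger\sigma_1\phi=0$, it has no mass at $-\omega$. We may thus define

$$d\nu=\frac{d\mu}{E+\omega},\qquad\nu_0=\nu(\{\omega\})\ge0,\qquad\mathcal E(s)=\frac12\|s\|^2-\int_c\frac{d\mu}{E-\omega},$$

where $\int_c$ denotes integration over $|E|\ge1$. If $s\ne0$, then $\mu$ does not vanish on the continuum, because $Vs$ is not a constant multiple of $\phi$.

Let $Z\notin[0,\infty)$ be an eigenvalue of Eq. (10), and put $s=V^\dagger p$. Then $p=2A[P(H)-Z]^{-1}Vs$, so $s\ne0$. Taking the scalar product with $Vs$ gives

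$$\mathcal E(s)=Z\int_c\frac{d\nu}{\theta\,(P-Z)}+\frac{4h\omega\,\nu_0}{Z},\qquad\theta=\frac{E-\omega}{E+\omega}. \tag{11}$$

Although $\nu$ changes sign, its negative part is controlled by an exact identity. Let $P_0=E^2-\omega^2$, and let a hat denote the unitary Fourier transform. In Appendix A we prove that, for all $s\in L^2$,

$$\int\frac{d\nu}{P_0+w}=\int\frac{|\widehat{Ss}(k)|^2\,dk}{(k^2+w)^2+4\beta^2k^2},\qquad w_r\ge0,\ w\ne0, \tag{12}$$

and

$$\mathcal E(s)\ge\nu_0/\beta^2. \tag{13}$$

The denominator on the right of Eq. (12) has imaginary part $2w_i(k^2+w_r)$. Using Eq. (12) for real $w$, and its imaginary part for nonreal $w$, we obtain

$$\int_c\frac{d\nu}{P_0+w}\ge-\frac{\nu_0}{w}\quad(w>0),\qquad\int_c\frac{d\nu}{|P_0+w|^2}\ge-\frac{\nu_0}{|w|^2}\quad(w_r\ge0,\ w_i\ne0). \tag{14}$$

For the second reformulation, we expand a spinor in an orthonormal frame as $R^{-1/2}(\eta\,\sigma_3\phi+\tau\,\sigma_1\phi)$. For any scalar function $g$,

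$$(H+\omega)(g\,\sigma_1\phi)=g'\sigma_3\phi. \tag{15}$$

Moreover, $(\sigma_3\phi)^T(H+\omega)\sigma_3\phi=2S(1-S)=(2\omega-U)R$. Since $H$ is symmetric, its action on $(\eta,\tau)$ is

$$H+\omega=\begin{bmatrix}2\omega-U&d^\dagger\\d&0\end{bmatrix},\qquad d=-\partial_x-\frac{R'}{2R}, \tag{16}$$

while $VV^\dagger=\operatorname{diag}(R,0)$. The spinor $\phi$ has $\eta=\sqrt U$, so $H\phi=\omega\phi$ implies $d^\dagger d-2\omega U=-\partial_x^2+W_0$.

For nonreal $Z$, write Eq. (10) as $Bp=zq$, $Aq=zp$. Let $(\eta_1,\tau_1)$ and $(\eta_2,\tau_2)$ be the components of $p$ and $q$. Two of the four equations read $d\eta_1=2\omega\tau_1+z\tau_2$ and $d\eta_2=z\tau_1+2\Omega\tau_2$, and they determine $\tau_1$ and $\tau_2$. Applying $d^\dagger$ to them and using the other two, we reach the equivalent system

$$(-\partial_x^2+W_1-Z)\eta_1=z\alpha_1\eta_2,\qquad(-\partial_x^2+W_2-Z)\eta_2=z\alpha_2\eta_1,$$

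where

$$\alpha_1=U+2\Omega,\quad\alpha_2=\alpha_1+2R,\quad W_1=W_0-4\omega R,\quad W_2=W_0-2h\alpha_1.$$

Finally, let $\alpha=\sqrt{\alpha_1\alpha_2}$, $m=(\alpha_2/\alpha_1)^{1/4}$, $\ell=m'/m$, and $\xi_{1,2}=m\eta_1\pm\eta_2/m$. Then

$$(\partial_x-\ell\sigma_1)^2\xi+(z^2+z\alpha\sigma_3-\mathbf W)\xi=0, \tag{17}$$

where $\mathbf W$ is real and symmetric, with eigenvalues $W_1$ and $W_2$. From $|\alpha_j'|\le2\alpha_j$, $W_0\ge-2$, $4\omega R\le2$, and $2h\alpha_1\le4$, we have

$$|\ell|\le1,\qquad\mathbf W\ge-6. \tag{18}$$

## III. Analytical study

### A. The stability curve of the stationary solution $\Psi_+(x,t)$

We compare the integral in Eq. (11) with those in Eq. (14). Since $P-P_0=-2\Omega(E-\omega)$ and $\theta P_0=(E-\omega)^2$, the two halves of the continuum satisfy

$$\begin{aligned}E\ge1:&\quad d\nu\ge0,\quad0<\theta<1,\quad0<P<P_0;\\E\le-1:&\quad d\nu\le0,\quad\theta>1,\quad P\ge P_0+2\Omega,\quad\theta P_0\ge1.\end{aligned} \tag{19}$$

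The inequalities reverse exactly where $\nu$ changes sign.

#### 1. Real eigenvalues

If $Z<0$ were an eigenvalue, Eqs. (11), (19), and (14) would give

$$\mathcal E(s)\le-|Z|\int_c\frac{d\nu}{\theta(P+|Z|)}<-|Z|\int_c\frac{d\nu}{P_0+|Z|}\le\nu_0.$$

This contradicts Eq. (13).

The kernel of $B$ is spanned by $\phi'$, because two solutions of $Bp=0$ have a constant Wronskian. Thus $\ker\mathcal L$ is spanned by $(\phi',0)$, and a generalized eigenvector would require $\langle\phi',A^{-1}\phi'\rangle=0$. For $s=S'/2$, we have $(H-\omega)\phi'=2Vs$, $\phi'\perp\phi$, and $\nu_0=0$. Therefore

$$\langle\phi',A^{-1}\phi'\rangle=4\int_c\frac{d\nu}{\theta P}>4\int_c\frac{d\nu}{P_0}\ge0,$$

where the last step is Eq. (14) with $w\to0$. The eigenvalue $\lambda=0$ is thus algebraically simple for every $\rho>0$.

#### 2. Complex eigenvalues

Let $Z_i\ne0$. Dividing Eq. (11) by $Z$ and taking the imaginary part, we find

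$$\mathcal E(s)+|Z|^2\int_c\frac{d\nu}{\theta|P-Z|^2}=\frac{8h\omega Z_r}{|Z|^2}\,\nu_0. \tag{20}$$

Suppose that $Z_r\le\Omega$. Choose a nonreal $w$ with $w_r=\max(0,-Z_r)$ and $|w|^2=|Z|^2+2\Omega$. For $E\ge1$, Eq. (19) gives $\theta|P-Z|^2<|P_0+w|^2$. For $E\le-1$, it gives $P-2Z_r\ge P_0+2w_r$, and hence

$$\theta|P-Z|^2>\theta(P_0+2\Omega)(P_0+2w_r)+|Z|^2\ge|P_0+w|^2.$$

By Eq. (14), the integral in Eq. (20) strictly exceeds $-\nu_0/|w|^2$. Together with Eq. (13), this forces $\nu_0>0$ and

$$\frac{\omega^2}{\beta^2}+\frac{2\Omega}{|Z|^2+2\Omega}<\frac{8h\omega Z_r}{|Z|^2}. \tag{21}$$

In particular, every nonreal eigenvalue has $Z_r>0$.

We next show that $|z_i|\le y$, taking $z_i>0$ without loss of generality. The standard estimate (cf. Ref. [9]) follows from

$$z_i(\|p\|^2+\|q\|^2)=\operatorname{Im}\langle q,(B-A)p\rangle.$$

Since $B-A=2h-2VV^\dagger$ and $h<\max R$, it gives $z_i\le\max R$.

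For a bound that is uniform as $\omega\to0$, take the scalar product of Eq. (17) with $\xi$, multiply by $z^\star$, and take the imaginary part:

$$z_i\left(\|\xi'\|^2-\|\ell\xi\|^2+\langle\xi,\mathbf W\xi\rangle+|z|^2\|\xi\|^2\right)\le2|z_r|\,\|\xi'\|\,\|\ell\xi\|\le z_i\|\xi'\|^2+\frac{z_r^2}{z_i}\|\ell\xi\|^2.$$

By Eq. (18), $|z|^2(1-z_i^{-2})\le6$. Since $|z|^2=Z_r+2z_i^2>2z_i^2$, it follows that $z_i\le2$.

#### 3. The critical dissipation

Define

$$\rho_c^2=\sup\frac{Z_i^2}{4Z_r}, \tag{22}$$

where the supremum runs over the nonreal eigenvalues of Eq. (10), and $\rho_c=0$ if there are none. This number depends only on $\Omega$ and $h$, and it is the quantity approximated numerically in Ref. [3]. There are three cases.

* If $Z_r\ge\Omega$, then $Z_i^2/(4Z_r)=z_i^2(1+z_i^2/Z_r)\le y^2(1+y^2/\Omega)$.
* If $Z_r<\Omega$ and $\omega\ge1/4$, the first term of Eq. (21) gives $Z_i^2/(4Z_r)<2h\beta^2/\omega<(1-\omega)\beta^2/\omega\le y^2$.
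* If $Z_r<\Omega$ and $\omega<1/4$, then $y=2$, $\Omega<5/8$, $|Z|\le9$, and $h\omega\le\Omega^2/4$. The second term of Eq. (21) gives $Z_i^2/(4Z_r)<\Omega^2/2+81\Omega/4<13<y^2(1+y^2/\Omega)$.

This proves the first inequality in Eq. (4). The second follows from $y\le\frac83(1-\omega)<\frac{16}3(1-\Omega)$ and $\Omega+y^2<5$.

For $\rho>\rho_c$, the spectrum of $\mathcal L$ lies in $\lambda_r<0$, apart from the simple eigenvalue $0$. For $0<\rho<\rho_c$, there is an eigenvalue with $\lambda_r>0$. Appendix C transfers these facts to the nonlinear equation and completes the proof of (i).

### B. The unstable region for $\Omega\le1/2$

Let us fix $\Omega\le1/2$ and take $\omega$ small. All constants below are independent of $\omega$ and $z$. The functions $\ell$, $\ell'$, $\alpha'/\alpha$, $1/\alpha$, and $\mathbf W$ are bounded, and

$$\alpha^2=\alpha_1^2+2S^2+4\Omega R=4\Omega R+O(1).$$

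As $\omega\to0$, we have $S\to2$, $U\to2\operatorname{sech}2x$, and $R\to2\cosh2x$, locally uniformly together with their derivatives. In this limit, for $x\ge0$,

$$\alpha=\alpha_0+O(e^{-x}),\qquad\alpha_0(x)=2\sqrt\Omega\,e^x.$$

The mechanism of the instability is visible in Eq. (17). The humps reflect the component $\xi_2$ wherever $\alpha>z$, whereas $\xi_1$ escapes. We show that the coupling $\ell$ amplifies the trapped wave.

We separate the two directions of propagation by setting $\mathbf y_\pm=\xi\mp iz^{-1}(\partial_x-\ell\sigma_1)\xi$. For $\mathbf y=(\mathbf y_+,\mathbf y_-)$, Eq. (17) becomes

$$\mathbf y'=\left[\mathbf M(\alpha)+\ell\operatorname{diag}(\sigma_1,\sigma_1)+O(|z|^{-1})\right]\mathbf y,\qquad\mathbf M(\alpha)=iz\Sigma+\frac{i\alpha}2\begin{bmatrix}\sigma_3&\sigma_3\\-\sigma_3&-\sigma_3\end{bmatrix},$$

where $\Sigma=\operatorname{diag}(I,-I)$. Consider the matrices

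$$\mathbf K_1=-\frac{\alpha}{4z}\begin{bmatrix}0&\sigma_3\\\sigma_3&0\end{bmatrix},\qquad\mathbf K_2=-\frac\ell\alpha\begin{bmatrix}\sigma_2&0\\0&-\sigma_2\end{bmatrix}.$$

The commutator $[\mathbf K_1,iz\Sigma]$ equals the off-diagonal part of $\mathbf M(\alpha)$. Hence, where $\alpha/|z|$ is small, the substitution $\mathbf y=(1+\mathbf K_1)\mathbf u$ gives

$$\mathbf u'=\left[iz\Sigma+\operatorname{diag}(\mathbf N,\mathbf N^\star)+O(\alpha^2/|z|)\right]\mathbf u,\qquad\mathbf N=\tfrac i2\alpha\sigma_3+\ell\sigma_1, \tag{23}$$

where the star denotes entrywise conjugation. Likewise, $[\mathbf K_2,\mathbf M(\alpha)]=\ell\operatorname{diag}(\sigma_1,\sigma_1)$ exactly. Hence, where $\alpha$ is large, the substitution $\mathbf y=(1+\mathbf K_2)\mathbf v$ gives

$$\mathbf v'=\left[\mathbf M(\alpha)+O(\alpha^{-1}+|z|^{-1})\right]\mathbf v, \tag{24}$$

whatever the ratio $\alpha/|z|$.

For $\omega=0$, let $\mathbf T'=\mathbf N\mathbf T$ with $\mathbf T(0)=I$, so that $\mathbf T\in SU(1,1)$. For large $x$, the substitution $1-(\ell/\alpha)\sigma_2$ reduces $\mathbf N$ to $\frac i2\alpha_0\sigma_3+O(e^{-x})$. Therefore the limit

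$$\mathbf T_\infty=\lim_{x\to\infty}e^{-i\alpha_0(x)\sigma_3/2}\,\mathbf T(x)=\begin{bmatrix}a&b\\b^\star&a^\star\end{bmatrix},\qquad|a|^2-|b|^2=1, \tag{25}$$

exists. We define the gain

$$G(\Omega)=|a^2-b^2|=\sqrt{1+4[\operatorname{Im}(ab^\star)]^2}.$$

Appendix B shows that $G>1$ for the frequencies in statement (ii).

Choose $\zeta_0$ with $e^{2i\zeta_0}(a^2-b^2)^\star=1$, so that $\operatorname{Im}\zeta_0=\frac12\ln G$. We seek eigenvalues of the form

$$z=z_0+\zeta/L,\qquad L=\ln z_0,\qquad|\zeta-\zeta_0|\le\tfrac14\ln G.$$

Thus $z_i$ is bounded above and below by positive multiples of $1/L$. The real number $z_0$ tends to infinity along the sequence defined by

$$-i\exp\left[2iz_0\ln\frac{2z_0}{e^2\sqrt\Omega}\right]=1. \tag{26}$$

Set $x_1=2\ln L$ and $x_2=x_1+L^2$. For each $z_0$, we take $\omega$ so small that, on $[0,x_2]$, we have $S>1$ and the functions $\alpha$ and $\ell$ are within $1/z_0$ of their limits. The estimates below are uniform in all such $\omega$ and in $\zeta$.

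By Eq. (7), $R$ increases up to $1/(2\omega)$ and then decreases to zero. Let $x_3>x_2$ be the point on the decreasing part where $R=L^4$. Then $\alpha\le CL^2$ on $[0,x_1]$ and on $[x_3,\infty)$, while $\alpha\ge L^2/C$ on $[x_1,x_3]$. At $x_1$ and $x_3$, both $\mathbf K_1$ and $\mathbf K_2$ are $o(1)$.

#### 1. The tail, $x\ge x_3$

For nonreal $Z$, the wave numbers at infinity are nonreal and occur in opposite pairs. The solutions that decay as $x\to+\infty$ thus form a two-dimensional space, which depends analytically on $z$ [12].

Both $\alpha_j$ decrease on this interval, so $\int_{x_3}^\infty|\ell|\,dx\le\ln L+C$. Let $\mathbf T_3$ be the fundamental matrix of $\mathbf N$ with $\mathbf T_3(x_3)=I$. Then $\|\mathbf T_3^{\pm1}\|\le CL$. By Eq. (23), the vector $\mathbf w=(\mathbf T_3^{-1}\mathbf u_+,\,2(\mathbf T_3^\star)^{-1}\mathbf u_-)$ satisfies

$$(|\mathbf w_+|^2-|\mathbf w_-|^2)'=\left[-2z_i+O(L^6/z_0)\right]|\mathbf w|^2\le0.$$

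Every decaying solution therefore has $|\mathbf u_+|\ge2|\mathbf u_-|$ at $x_3$, and hence $|\mathbf v_+|\ge|\mathbf v_-|$ there.

#### 2. The hump, $x_1\le x\le x_3$

Equation (24) gives

$$(|\mathbf v_+|^2-|\mathbf v_-|^2)'=[-2z_i+O(L^{-2})]|\mathbf v|^2\le-z_i|\mathbf v|^2.$$

For decaying solutions, it follows that

$$|\mathbf v_-(x_1)|^2+z_i\int_{x_1}^{x_3}|\mathbf v|^2dx\le|\mathbf v_+(x_1)|^2. \tag{27}$$

These solutions are thus characterized by $\mathbf v_-(x_1)=\mathcal R\,\mathbf v_+(x_1)$, where the reflection matrix $\mathcal R$ is analytic in $\zeta$ and $\|\mathcal R\|\le1$.

We compare them with the decaying solutions $\mathbf y^0$ of $\mathbf y'=\mathbf M(\alpha_0)\mathbf y$, which are given explicitly below. These also obey Eq. (27), and their reflection matrix $\mathcal R_0$ is diagonal. Normalize $|\mathbf y^0_+(x_1)|=|\mathbf v_+(x_1)|=1$, so that $\int_{x_1}^{x_2}|\mathbf y^0||\mathbf v|\,dx\le CL$. On $[x_1,x_2]$, the Wronskian $\mathcal W=(\mathbf y^0_+)^T\mathbf v_--(\mathbf y^0_-)^T\mathbf v_+$ satisfies

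$$|\mathcal W|\le|\mathbf y^0||\mathbf v|,\qquad|\mathcal W'|\le CL^{-2}|\mathbf y^0||\mathbf v|.$$

The interval has length $L^2$, so $|\mathcal W|\le C/L$ at one of its points. The second inequality extends this bound to $x_1$. Since $\mathcal W(x_1)=(\mathbf y^0_+)^T(\mathcal R-\mathcal R_0)\mathbf v_+$, we obtain $\mathcal R=\mathcal R_0+O(1/L)$.

The comparison system consists of the equations $\xi_j''+(z^2-n_je^x)\xi_j=0$, with $n_2=2\sqrt\Omega\,z$ and $n_1=e^{-i\pi}n_2$. Since $\operatorname{Re}\sqrt{n_j}>0$, their decaying solutions are the modified Bessel functions $K_{2iz}(2\sqrt{n_j}\,e^{x/2})$. These are proportional to $F_++c_jF_-$, where [13]

$$F_\pm=e^{\pm izx}\sum_{k\ge0}\frac{(n_je^x)^k}{k!\,(1\pm2iz)_k},\qquad c_j=\frac{\Gamma(2iz)}{\Gamma(-2iz)}\,n_j^{-2iz}.$$

Stirling's formula and Eq. (26) give

$$c_2=-i\exp\left[2iz\ln\frac{2z}{e^2\sqrt\Omega}\right](1+o(1))\to e^{2i\zeta},\qquad c_1=e^{-2\pi z}c_2\to0.$$

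Since $|(1\pm2iz)_k|\ge(2z_r)^k$, dominated convergence shows that $F_\pm(0)$ and $F_\pm'(0)/(\pm iz)$ both equal $\exp[\pm n_j/(2iz)]+o(1)$. We carry these values to $x_1$ by Eq. (23), with $\ell=0$ and $\alpha=\alpha_0$. The result is

$$\boldsymbol\Phi\,\mathcal R\,\boldsymbol\Phi\to\operatorname{diag}(0,e^{2i\zeta}),\qquad\boldsymbol\Phi=\exp\left[izx_1+\tfrac i2\alpha_0(x_1)\sigma_3\right]. \tag{28}$$

The matrices $\boldsymbol\Phi^{\pm1}$ are bounded, because $z_ix_1\to0$.

#### 3. The center, $0\le x\le x_1$

Equation (17) is invariant under $x\to-x$. Its even solutions are spanned by the columns of the matrix solution with $\mathbf y_+(0)=\mathbf y_-(0)=I$.

On $[0,x_1]$, the propagator of $\mathbf N$ has norm at most $e^{x_1}=L^2$. The remainder in Eq. (23), and the error made by setting $\omega=0$, therefore contribute at most a power of $L$ divided by $z_0$. By Eq. (25),

$$\mathbf v_+(x_1)=\boldsymbol\Phi\,\mathbf T_\infty+o(1),\qquad\mathbf v_-(x_1)=\boldsymbol\Phi^{-1}\mathbf T_\infty^\star+o(1).$$

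An even eigenfunction exists precisely at the zeros of the analytic function $\mathcal D(\zeta)=\det\{\boldsymbol\Phi[\mathbf v_-(x_1)-\mathcal R\mathbf v_+(x_1)]\}$. By Eq. (28), uniformly in $\zeta$,

$$\mathcal D(\zeta)\to\det\left[\mathbf T_\infty^\star-\operatorname{diag}(0,e^{2i\zeta})\mathbf T_\infty\right]=1-e^{2i\zeta}(a^2-b^2)^\star.$$

The limit has a simple zero at $\zeta_0$. By Rouché's theorem, for every large $z_0$ in the sequence (26) and all sufficiently small $\omega$, there is an eigenvalue with

$$z_r=z_0+O(1/\ln z_0),\qquad z_i=\frac{\ln G+o(1)}{2\ln z_0}>0. \tag{29}$$

Since $Z_i^2/(4Z_r)>z_i^2$, this mode is unstable whenever $\rho\le z_i$. Taking $N$ well-separated values of $z_0$, and the smallest of the resulting bounds on $\omega$ and $\rho$, proves (ii).

## IV. Conclusions

We have proven that the stability curve of the *positive* Dirac soliton is finite throughout the range (3), and that it separates exponential nonlinear stability from nonlinear instability. In particular, $\rho\ge12(1-\Omega)/\sqrt\Omega$ stabilizes the soliton for every driving amplitude in that range. The main tool is the identity (12), which controls the negative continuum of the Dirac operator.

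We have also proven that the unstable region survives at low frequencies. It contains all points with small $\rho$ and with $r$ just below $\sqrt{\rho^2+\Omega^2}$. The modes (29) grow slowly and lie far above the edges of both phonon bands, where the spurious eigenvalues of Ref. [3] also appear. This may explain why they were not detected. Our argument does not quantify the size of this region, so it does not contradict any individual simulation in that work.

Several questions remain open. The bound (4) is much larger than the thresholds computed in Ref. [3], and we do not expect it to be sharp. The borderline cases $\rho=\rho_c$, $h=0$, and $h=1-\Omega$ have not been treated. Nor does the analysis decide whether an instability occurs at frequencies below $e^{-\pi}$ for which $G=1$.

## Appendix A: Proof of Eqs. (12) and (13)

By continuity in $s$ and analyticity in $w$, it suffices to prove Eq. (12) for $s\in C_c^\infty$ and $w>0$. Let $g=\int_{-\infty}^xs$. By Eq. (15), the left-hand side equals

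$$\langle g\sigma_1\phi,(H^2-\omega^2+w)^{-1}s\,\sigma_3\phi\rangle=\iint g^\star(x)\,J(x,x')\,s(x')\,dx\,dx',$$

where $J=\phi_+(x)\mathcal G_+\phi_-(x')-\phi_-(x)\mathcal G_-\phi_+(x')$. With $n=\sqrt{\beta^2+w}$, the Green's functions obtained from Eq. (9) are

$$\mathcal G_\pm=\frac{[n+\beta\tanh(\beta x_>\mp c)]\,[n-\beta\tanh(\beta x_<\mp c)]}{2nw}\,e^{-n|x-x'|},$$

where $x_>$ and $x_<$ are the larger and the smaller of $x$ and $x'$.

For $x>x'$, we use

$$\phi_\pm\,[n+\beta\tanh(\beta x\mp c)]e^{-nx}=-(\phi_\pm e^{-nx})',\qquad\phi_\pm=\frac{\sqrt{2\omega}}{2\beta}\,S\cosh(\beta x\pm c).$$

The addition formulas, with $\sinh2c=\beta/\omega$, then give

$$J=-\partial_x\left[S(x)\mathcal K(x-x')S(x')\right],\qquad\mathcal K(x)=\frac{n\sinh\beta|x|+\beta\cosh\beta x}{4\beta nw}\,e^{-n|x|}.$$

The same calculation gives the same formula for $x<x'$. Since $\mathcal K$ is continuous, integration by parts yields $\langle Ss,\mathcal K*(Ss)\rangle$. Finally,

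$$\int\mathcal K(x)e^{-ikx}dx=\frac1{4\beta n}\left[\frac1{k^2+(n-\beta)^2}-\frac1{k^2+(n+\beta)^2}\right]=\frac1{(k^2+w)^2+4\beta^2k^2},$$

which proves Eq. (12).

The proof of Eq. (13) follows the idea of Vakhitov and Kolokolov [14]. Suppose first that $s\in C_c^\infty$ and $\int Ss=0$, and put $f=\int_{-\infty}^xSs$. By Eq. (16), the equation $(H-\omega)u=Vs$ reduces to $-\eta''+W_0\eta=2\omega\sqrt R\,s$. It has a decaying solution with $(\eta/\sqrt U)'=-2\omega f/U$. Hence $\langle Vs,u\rangle=2\omega\int|f|^2/U$, and Eq. (7) gives

$$2\mathcal E(s)=\int\frac{|f'|^2-4\omega R|f|^2}{S^2}\,dx=\int S^2\left|\left(\frac f{S^2}\right)'\right|^2dx\ge0.$$

By density, $\mathcal E\ge0$ on the orthogonal complement of $S$.

Now let $s_0=\frac12\partial_\omega S=V^\dagger\partial_\omega\phi$, and let $Q=\|\phi\|^2=2\beta/\omega$ be the charge. Differentiating $H\phi=\omega\phi$ gives $(H-\omega)\partial_\omega\phi=\phi+2Vs_0$. Therefore $\int Ss_0=-Q/2$, and the Hermitian form associated with $\mathcal E$ satisfies

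$$\mathcal E(s,s_0)=\frac{\partial_\omega Q}{4Q}\int s^\star S\,dx.$$

Decompose $s=s_\perp+\varsigma s_0$, with $s_\perp\perp S$. The cross term vanishes, so $\mathcal E(s)\ge-|\varsigma|^2\partial_\omega Q/8$, whereas $\nu_0=|\varsigma|^2Q/(8\omega)$. Since $-\partial_\omega Q=Q/(\omega\beta^2)$, Eq. (13) follows.

## Appendix B: The gain $G(\Omega)$

Here $\omega=0$. The solution $\mathbf t=\mathbf T\,\mathbf T_\infty^{-1}(1,0)^T$ has $\mathbf t(0)=(a^\star,-b^\star)^T$, and it behaves as $\exp(i\sqrt\Omega e^x)(1,0)^T$ for large $x$. Define $f$ and $g$ by

$$f+g=\frac{\sqrt R}{m}(t_1+t_2),\qquad i(e^{2x}f-e^{-2x}g)=m\sqrt R\,(t_1-t_2).$$

Since $R=2\cosh2x$ and $U=2\operatorname{sech}2x$, the equation $\mathbf t'=\mathbf N\mathbf t$ becomes

$$f'=(1+\Omega e^{-2x})g,\qquad g'=-(1+\Omega e^{2x})f, \tag{B1}$$

whose solutions are entire functions of $x$.

Suppose that $G=1$. Then $ab^\star$ is real, and multiplication by a constant makes $\mathbf t(0)$ real. This means $g(0)=f(0)^\star$. The pair $(g(-x^\star)^\star,f(-x^\star)^\star)$ solves Eq. (B1) with the same initial values as $(f,g)$, so $g(x)=f(-x^\star)^\star$. Consequently,

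$$G=1\quad\Longrightarrow\quad|g(i\pi/2)|=|f(i\pi/2)|. \tag{B2}$$

In the variable $X=e^x$, the function $f$ satisfies an equation of the form

$$f_{XX}+[X^{-1}+O(X^{-3})]f_X+[\Omega+O(X^{-2})]f=0,$$

with coefficients analytic at infinity. Such an equation has a solution $X^{-1/2}e^{i\sqrt\Omega X}[1+O(1/X)]$, and this expansion is valid and differentiable in a sector containing $0\le\arg X\le\pi/2$ (Ref. [13], Chap. 7). The behavior on the real axis identifies $f$ as a multiple of this solution.

On the line $x+i\pi/2$, the system (B1) is real and $(f,g)$ is its unique decaying solution up to a factor. Thus $\varphi(x)=-g(x+i\pi/2)/f(x+i\pi/2)$ is real, and

$$\varphi'=\mathcal F(\varphi)\equiv1-\Omega e^{2x}+(1-\Omega e^{-2x})\varphi^2,\qquad\varphi=\sqrt\Omega e^x+\tfrac12+o(1)\quad(x\to\infty).$$

Let $x_*=\frac12\ln(1/\Omega)$. We apply the comparison principle for decreasing $x$.

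* For $\Omega\le1/2$, we have $\mathcal F(e^x)=(1-\Omega)(1+e^{2x})\ge e^x$. Hence $\varphi<e^x$ as long as $\varphi$ is finite.
* For $x\ge x_*$, we have $\mathcal F(\sqrt\Omega e^x)=1-\Omega^2<\sqrt\Omega e^x$. Hence $\varphi>\sqrt\Omega e^x$ there, and $\varphi(x_*)>1$.
* On $[0,x_*]$, we have $\varphi'<1+\varphi^2$. If $x_*\le\pi/2$, then $\varphi$ remains finite and $\arctan\varphi(0)>\pi/4-x_*\ge-\pi/4$.

Thus $|\varphi(0)|<1$ for $e^{-\pi}\le\Omega\le1/2$, and Eq. (B2) gives $G>1$.

For the remaining frequencies, use the variable $X=\sqrt\Omega e^x$ and the unknowns $(f,g/X)$. Then $\Omega$ enters the system only through the integrable coefficient $\Omega^2/X^2$. The Volterra series for the decaying solution converges locally uniformly in $\Omega$. With this normalization, $(g^2-f^2)(i\pi/2)$ is therefore analytic for $\Omega>0$. It vanishes whenever $G=1$, by Eq. (B2) and the reality of $\varphi$, and it is nonzero on $[e^{-\pi},1/2]$. Its zeros in $(0,1/2]$ can thus accumulate only at $0$.

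## Appendix C: From the spectrum to the nonlinear dynamics

The principal part of $\mathcal L$ is $\mathbf J\partial_x$, where $\mathbf J=i\sigma_2\otimes i\sigma_2$ is symmetric and $\mathbf J^2=1$. Equation (8) can be written as

$$\mathcal L=\mathcal L_d+\mathbf C_2(x),\qquad\mathcal L_d=\mathbf J\partial_x-\rho-\Omega\,(i\sigma_2\otimes I)+\mathbf C_1(x).$$

Here $\mathbf C_1$ is the part of the $VV^\dagger$ term that commutes with $\mathbf J$, and it is integrable. The remaining matrix $\mathbf C_2$ anticommutes with $\mathbf J$, and it is bounded together with its derivative.

Integration along characteristics gives $\|e^{t\mathcal L_d}\|\le Ce^{-\rho t}$. With $\mathbf K=\mathbf C_2/(2\lambda)$, we have $\mathbf J(1+\mathbf K)=(1-\mathbf K)\mathbf J$, and so

$$(1-\mathbf K)^{-1}(\lambda-\mathcal L)(1+\mathbf K)=\lambda-\mathcal L_d+O(|\lambda|^{-1})$$

in operator norm. The resolvent of $\mathcal L$ is therefore uniformly bounded for $\lambda_r\ge-\rho/2$ and large $|\lambda|$. In particular, only finitely many eigenvalues lie in $\lambda_r\ge-\frac12\min(\rho,\delta_0)$.

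The Gearhart–Prüss theorem [15] states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is uniformly bounded in the right half-plane. The resulting bounds also hold in $H^1$, whose norm is equivalent to the graph norm of $\mathcal L$. The cubic nonlinearity is smooth on $H^1$, and the remaining steps are standard [6,12].

Let $\rho>\rho_c$, and let $\Pi$ be the spectral projection onto $(\phi',0)$. Then $\|e^{t\mathcal L}(1-\Pi)\|\le Ce^{-2\delta t}$ for some $\delta>0$. By the implicit function theorem, a solution near the soliton can be written as $(\phi(\cdot-x_0(t)),0)+v(t)$, with $\Pi v=0$. All translates of the soliton are equilibria, so projecting the equation gives

$$v_t=\mathcal Lv+\mathcal N,\qquad\Pi\mathcal N=0,\qquad|\dot x_0|+\|\mathcal N\|_{H^1}\le C\left(|x_0|+\|v\|_{H^1}\right)\|v\|_{H^1}.$$

While $|x_0|+\|v\|_{H^1}$ is small, Duhamel's formula and Gronwall's inequality yield $\|v\|_{H^1}+|\dot x_0|\le C\varepsilon e^{-\delta t}$. Smallness therefore persists for all times, $x_0(t)$ converges exponentially, and Eq. (5) follows.

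Let $0<\rho<\rho_c$. Choose an eigenvalue $\lambda$ with maximal real part $\lambda_r>0$, and an eigenvector $v_\lambda$. Then $\|e^{t\mathcal L}\|\le Ce^{3\lambda_rt/2}$. By Duhamel's formula and a continuity argument, the initial perturbation $\varepsilon\operatorname{Re}v_\lambda$ evolves into

$$\varepsilon\operatorname{Re}(e^{\lambda t}v_\lambda)+O(\varepsilon^2e^{2\lambda_rt})$$

as long as $\varepsilon e^{\lambda_rt}\le\varepsilon_1$, where $\varepsilon_1$ is small and independent of $\varepsilon$. By Section III A, $\lambda$ is nonreal, so $\operatorname{Re}v_\lambda$, $\operatorname{Im}v_\lambda$, and $(\phi',0)$ are linearly independent. When $\varepsilon e^{\lambda_rt}=\varepsilon_1$, the distance from the solution to every translate of the soliton is therefore at least $\varepsilon_1/C$. This proves orbital instability.
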